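\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\noindent{\large\bf The inverse problem of Lyapunov stability for first
order dynamic equations with time-dependent Riemannian metrics}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We determine exactly which sets of stable solutions, local growth rates and
Lyapunov spectra a smooth first order dynamic equation, complete or not, can
acquire simultaneously under the choice of a time-dependent Riemannian metric.
For a complete equation, every possible spectrum is compatible with the
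stability of all solutions, even if the metric must stay isometric to a given
one.}

\section{Introduction}

Whether a solution of a dynamic equation is stable depends on how distances
are measured. Sardanashvily \cite{sard} observed that a complete first order
dynamic equation always admits a time-dependent Riemannian metric in which all
solutions are Lyapunov stable, and one in which all of them have the same
prescribed exponent $\la$. These metrics are obtained by transporting a fixed
metric along the flow and rescaling it. We ask what can be prescribed when the
behaviour may vary from one solution to another and from one direction to
another.

A metric determines the set $S$ of stable solutions and the Lyapunov spectrum
$\la_1(x)\geq\dots\geq\la_n(x)$ of the variation equation along a solution
$x$. It also determines the exponential growth rate $\Omega(x)$ of the
diameter of a thin tube of solutions around $x$. Call a function $f$ with
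values in $[-\infty,\infty]$ an \emph{upper-limit function} if $\{f\geq r\}$
is a $G_\delta$ set for every real $r$. Our results are the following
(Propositions \ref{nec}, \ref{main} and \ref{iso}).

(i) For any smooth first order dynamic equation, a collection
$(S,\Omega,\la_1\geq\dots\geq\la_n)$ is produced by some time-dependent metric
if and only if
\begin{itemize}
\item[(C1)] $S$ is a $G_\delta$ set, $\Omega$ is upper semicontinuous, and the
$\la_i$ are upper-limit functions;
\item[(C2)] $\{\Omega<0\}\subset S\subset\Int\{\Omega\leq0\}$;
\item[(C3)] the set $\{\la_1<\Omega\}$ is meagre.
\end{itemize}
The equation need not be complete. The data are prescribed on the manifold of
those solutions which, together with all nearby ones, exist for all large
times. The metric can be taken complete at every instant.

(ii) If the equation is complete, $n\geq2$ and the data are bounded, the
metric can be chosen with a bounded covariant Lyapunov tensor. The bounds can
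be made arbitrarily close to the best possible ones.

(iii) For a complete equation, any ordered $n$-tuple of upper-limit functions
is the spectrum with respect to a metric which makes all solutions stable and
which is at every instant isometric to an arbitrary given metric.

The results of \cite{sard} concern constant data. The closest work on
non-constant data deals with linear systems depending on a parameter.
Millionshchikov \cite{mil88} showed that their Lyapunov exponents are
upper-limit functions of the parameter, and Karpuk \cite{kar14,kar16} proved
the converse. Bykov \cite{byk} treated families that are continuous in the
parameter uniformly in time. In these works the linear systems can be chosen
freely, whereas in (i) and (iii) they are the linearizations of a single flow
whose nonlinear behaviour is prescribed too.

It has been known since Perron \cite{per} that linear and nonlinear behaviour
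can disagree; see \cite{lk,ii} for many versions of this effect. On the other
hand, Millionshchikov \cite{mil84} proved that stability by the first
approximation is typical in the sense of Baire, and (C3) is a form of his
theorem. The new part of (i) is therefore sufficiency: there are no other
relations between $S$, $\Omega$ and the spectrum. In dimension $n\geq2$, we
also characterize the local exponent used in \cite{sard}, jointly with $S$
(Corollary \ref{local}).

\section{Geometry of the space of solutions}

We use the setting of \cite{sard}. Let $Y\to\R$ be a smooth fibre bundle whose
typical fibre $M$ is a connected $n$-dimensional manifold without boundary,
$n\geq1$. A first order dynamic equation is a smooth vector field $\gamma$ on
$Y$ with $dt(\gamma)=1$. Its solutions are taken to be maximal. A
time-dependent metric, or fibre metric, is a smooth family $g(t)$ of
Riemannian metrics on the fibres $Y_t$. We write $\rho_t$ and $\diam_t$ for
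distance and diameter in $(Y_t,g(t))$.

Let $Y^+$ be the interior of the set of points whose solutions exist at all
later times. The flow maps are local diffeomorphisms, so $Y^+$ is a union of
trajectories. Let $N$ be the set of these trajectories, which we assume to be
non-empty. Let $N_t\cong Y^+\cap Y_t$ consist of those defined at the instant
$t$. For $t<t'$, the inclusion $N_t\subset N_{t'}$ is an open embedding. Hence
$N=N_1\cup N_2\cup\cdots$ is a Hausdorff second countable $n$-manifold,
possibly disconnected, and
\[
Y^+=\{(t,x)\in\R\times N:\ x\in N_t\},\qquad \gamma=\partial_t .
\]
In this representation, the covariant Lyapunov tensor of \cite{sard}, that is,
the Lie derivative of $g$ along $\gamma$, equals $L=\partial_tg$. If $\gamma$
is complete, then $N\cong M$ and $Y=\R\times N$.

Lyapunov stability of a solution includes the requirement that nearby
solutions exist at all later times. Thus the set $S$ of stable solutions lies
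in $N$ for every metric. By continuous dependence on initial data over compact
time intervals,
\begin{equation}\label{S}
S=\Big\{x\in N:\ \inf_{U\ni x}\ \limsup_{t\to\infty}\diam_tU=0\Big\},
\end{equation}
where $U$ runs over the relatively compact open neighbourhoods of $x$.

We fix an auxiliary complete Riemannian metric $h$ on $N$, with distance $d$
and open balls $B(x,R)$.

\section{The Lyapunov characteristics of a fibre metric}

Let $\alpha_1(t,x)\geq\dots\geq\alpha_n(t,x)$ be the square roots of the
eigenvalues of $g(t)$ relative to $h$ at $x$. These are the singular values of
the evolution operator of the variation equation. The \emph{Lyapunov spectrum}
and the \emph{local growth rate} are
\[
\la_i(x)=\limsup_{t\to\infty}\frac1t\ln\alpha_i(t,x),\qquad
\Omega(x)=\inf_{U\ni x}\ \limsup_{t\to\infty}\frac1t\ln\diam_tU .
\]
They do not depend on $h$. We shall also use Lyapunov's
\emph{characteristic exponents}
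\[
\chi_i(x)=\min_{\substack{V\subset T_xN\\ \dim V=n-i+1}}\
\max_{0\neq v\in V}\ \limsup_{t\to\infty}\frac1t\ln|v|_{g(t)} .
\]
The Courant--Fischer formula gives $\la_i\leq\chi_i$, and $\la_1=\chi_1$; see
\cite{kal} for a comparison of the two notions. Finally, the exponents
considered in \cite{sard} are
\[
K(x,y)=\limsup_{t\to\infty}\frac1t\ln\rho_t(x,y),\qquad
\Lambda(x)=\limsup_{y\to x}K(x,y),
\]
where $K(x,x)=-\infty$.

\begin{prop}\label{nec}
The characteristics $S,\Omega,\la_1,\dots,\la_n$ of any fibre metric satisfy
conditions {\rm(C1)--(C3)}.
\end{prop}

\begin{proof}
By (\ref{S}), $S$ is the intersection over $m$ of the unions of all $U$ with
$\limsup_t\diam_tU<1/m$, so it is a $G_\delta$ set. The sets $\{\Omega<r\}$
are open by definition. For rational $c$ and a positive integer $m$, the set
\[
F_i(c,m)=\{x\in N_m:\ \alpha_i(t,x)\leq e^{ct}\text{ for all }t\geq m\}
\]
is closed in the open set $N_m$. The set $\{\la_i<r\}$ is the union of these
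sets over all $c<r$ and all $m$, so it is $F_\sigma$. This proves (C1).

If $\Omega(x)<0$, then $\diam_tU\to0$ for some $U\ni x$, and $x\in S$. If
$x\in S$, then $\diam_tU$ is bounded as $t\to\infty$ for some $U\ni x$, and
$\Omega\leq0$ on $U$. This proves (C2).

At an interior point of $F_1(c,m)$ we have $\Omega\leq c$, as one sees by
integrating along the radii of a small ball. Thus a point with
$\la_1(x)<c<\Omega(x)$ belongs to one of the countably many nowhere dense sets
$F_1(c,m)\setminus\Int F_1(c,m)$. This proves (C3).
\end{proof}

\section{Local deformations of a fibre metric}

To prove the converse, we split the data into countably many local
requirements and meet them one at a time. The notation
$\limsup\{r_k:\mathcal P(k)\}$ means the upper limit along the indices with
the property $\mathcal P$. It is $-\infty$ if there are finitely many such
indices.

A \emph{small ball} $D'$ is a closed $h$-ball whose radius is at most $1/2$
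and is less than the injectivity radius at its centre. If $n\geq2$, we also
require that any two points of its boundary sphere can be joined on that
sphere by a path of length at most $1$. With $D'$ we associate the concentric
closed ball $D$ of half the radius and a smooth function $\phi:N\to[0,1]$
which equals $1$ on $D$, is supported in $\Int D'$, and does not increase
along radii. A \emph{small cube} is a relatively compact open coordinate cube
in which every segment parallel to an axis has $h$-length at most $1/n$.

The first lemma is a local version of the classical representation of
upper-limit functions as upper limits of continuous functions \cite{hau}.

\begin{lem}\label{balls}
Let $f$ be an upper-limit function on an open set $W\subset N$. There are
small balls $D'_k\subset W$ with radii tending to $0$ and real numbers $r_k$
such that, for all $x\in W$,
\[
\limsup\{r_k:x\in D_k\}=\limsup\{r_k:x\in D_k'\}=f(x).
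\]
\end{lem}

\begin{proof}
For each rational $c$, write $\{f<c\}$ as a countable union of sets $F$ closed
in $W$. Enumerate all the resulting pairs as $(F_l,c_l)$, and put
\[
u_m(x)=\min\big(\{m\}\cup\{c_l:\ l\leq m,\ x\in F_l\}\big).
\]
Then $u_m\to f$ pointwise. Each $u_m$ takes finitely many values, and for each
such value $c$ the set $O=\{u_m\geq c\}$ is open. Write $O$ as a union of
compact sets $Z_1,Z_2,\dots$ whose neighbourhoods $O_j\subset O$ form a
locally finite family in $O$. Cover $Z_j$ by finitely many balls $D$ such that
$D'\subset O_j$ is small and has radius less than $1/(m+j)$. Assign the number
$c$ to these balls.

For fixed $m$, a point $x$ lies in finitely many of the balls $D'$. Their
numbers are at most $u_m(x)$, and some $D\ni x$ has the number $u_m(x)$. It
remains to arrange the balls for all $m$ in one sequence.
\end{proof}

\begin{lem}\label{tests}
Let $\mu_1\geq\dots\geq\mu_n$ be upper-limit functions on $N$. There are real
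numbers $r_k$ and smooth positive semidefinite quadratic forms $q_k$, each
compactly supported in a small cube, with the following property.

Let $J_k$ be disjoint bounded intervals tending to $+\infty$. Let $g_*(t)$ be
a family of metrics on $N$ whose largest exponent is everywhere at most
$\mu_n$. Suppose that a family $g(t)$ satisfies
\begin{itemize}
\item[\rm(T1)] $g(t)\leq7\,(g_*(t)+e^{2r_kt}q_k)$ for all $t\in J_k$;
\item[\rm(T2)] for every $k$ and $x$, there is $t\in J_k$ such that
$4g(t)\geq e^{2r_kt}q_k$ at $x$.
\end{itemize}
Then $\la_i=\chi_i=\mu_i$ for $g$, when the upper limits are taken over
$t\in\bigcup J_k$. If all $\mu_i$ take values in a bounded interval
$(a_0,b_0]$, one can take $r_k\in[a_0,b_0]$.
\end{lem}

\begin{proof}
Take a locally finite cover of $N$ by small cubes $W_j$. The $G_\delta$ sets
$P_j=W_j\setminus\bigcup_{l<j}W_l$ partition $N$. Let $f_{ij}$ equal $\mu_i$
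on $P_j$ and $-\infty$ on $W_j\setminus P_j$. This is an upper-limit function
on $W_j$, so Lemma \ref{balls} applies to it. With each resulting ball
associate the form
\[
\phi\,\big((dy^1)^2+\dots+(dy^i)^2\big),
\]
where $y^l$ are the coordinates of $W_j$, and say that it has type $(i,j)$.
Arrange all these forms, with their numbers, in one sequence $(q_k,r_k)$.

Let $x\in P_j$. Condition (T2) for the forms of type $(i,j)$ with $x\in D_k$
gives $\la_i(x)\geq\mu_i(x)$. Let $V\subset T_xN$ be the subspace
$dy^1=\dots=dy^{i-1}=0$ in the coordinates of $W_j$. A form of type $(i',j')$
can be non-zero on $V$ only if $x\in W_{j'}$ and either $j'\neq j$ or
$i'\geq i$. There are finitely many such types, and
$f_{i'j'}(x)\leq\mu_i(x)$ for each of them. Hence
\[
\limsup\{r_k:\ q_k|_V\neq0\}\leq\mu_i(x),
\]
and (T1) gives $\chi_i(x)\leq\mu_i(x)$. Since $\la_i\leq\chi_i$, the three
numbers coincide.

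For the last assertion, discard the pairs with $r_k<a_0$ and replace every
$r_k>b_0$ by $b_0$. Both estimates remain valid.
\end{proof}

The next lemma produces (T1) and (T2) while hardly changing distances. It uses
oscillations of small amplitude and high frequency, an idea familiar from
Nash's work \cite{nash}. Here their phase moves, so that every point is
stretched at some instant.

\begin{lem}\label{osc}
Let $g'(t)\leq g''(t)$ be smooth families of metrics on $N$. Let $C\subset N$
be compact, $J$ an open interval, and $\eta>0$. There is a smooth family of
diffeomorphisms $\psi_t$ of $N$ such that
\begin{itemize}
\item $\psi_t(x)=x$ outside a compact subset of $J\times N$, and
$d(\psi_t(x),x)<\eta$ everywhere;
\item $\psi_t^*g'(t)\leq7g''(t)$ everywhere;
\item for each $x\in C$, there is $t\in J$ with $4\psi_t^*g'(t)\geq g''(t)$ at
$x$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $t_0\in J$. Around a point of $C$, choose coordinates in which $g'(t_0)$
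and $g''(t_0)$ at that point are
\[
e'=\sum(dy^l)^2,\qquad e''=\sum H_l^2(dy^l)^2,\qquad H_l\geq1 .
\]
On a coordinate ball $V$ and for $t$ near $t_0$, we have $e'/2\leq g'\leq2e'$
and $e''/2\leq g''\leq2e''$. Finitely many of the concentric balls $V_0$ of
half the radius cover $C$. We allot disjoint time intervals near $t_0$ to
them, so it suffices to treat one ball and one interval $I$.

Choose smooth $1$-periodic functions $v_l$ such that
$-1/2\leq v_l'\leq H_l-1$, with $v_l'=H_l-1$ near $0$. Let $\zeta(t,y)\in[0,1]$
be smooth, compactly supported in $I\times V$, and equal to $1$ near
$I_0\times\overline V_0$, where $I_0\subset I$ is a closed interval of
positive length. Let $z(t)$ be a smooth curve in $\R^n$ which passes, for
$t\in I_0$, through a sufficiently fine finite net of the unit cube. Then for
each $\xi\in\R^n$ there is $t\in I_0$ with $v_l'(\xi^l-z^l(t))=H_l-1$ for all
$l$. Put
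\[
\psi_t^l(y)=y^l+\ve\,\zeta(t,y)\,v_l\big(y^l/\ve-z^l(t)\big).
\]
The Jacobian matrix is a diagonal matrix with entries
$1+\zeta v_l'\in[1/2,H_l]$ plus a term $O(\ve)$. Take $\ve$ so small that this
term has norm at most $1/4$. Then $\langle D\psi_tu,u\rangle\geq|u|^2/4$, so
$\psi_t$ is a diffeomorphism of $\R^n$. It is supported in $V$, and hence
defines a diffeomorphism of $N$. Its displacement is $O(\ve)$, and
\[
\psi_t^*g'\leq2\psi_t^*e'\leq2(5/4)^2e''\leq7g''.
\]
For $y\in V_0$, there is $t\in I_0$ with
$D\psi_t(y)={\rm diag}(H_1,\dots,H_n)$. At this point and instant,
$\psi_t^*g'\geq e''/2\geq g''/4$.
\end{proof}

\section{The inverse problem of Lyapunov stability}

Let a set $\Sigma\subset N$ and functions $\omega$ and
$\mu_1\geq\dots\geq\mu_n$ satisfy (C1)--(C3) in place of $S$, $\Omega$ and
$\la_i$. In order to control $K$ as well, fix an upper-limit function $\kappa$
such that
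\begin{equation}\label{kappa}
\kappa\leq\min(\omega,\mu_1),\qquad \{\kappa\neq\omega\}\text{ is meagre}.
\end{equation}
By (C1) and (C3), one can always take $\kappa=\min(\omega,\mu_1)$.

\begin{prop}\label{main}
For any first order dynamic equation $\gamma$ and any such data, there is a
fibre metric $g$, complete on every fibre, for which
\[
S=\Sigma,\qquad\Omega=\omega,\qquad\la_i=\mu_i\quad(i=1,\dots,n).
\]
It can be chosen to have the following further properties.
\begin{itemize}
\item[\rm(a)] If $n\geq2$, then $K(x,y)=\max\{\kappa(x),\kappa(y)\}$ for any
distinct $x,y$ in the same component of $N$.
\item[\rm(b)] If $\kappa\leq\mu_n$, then also $\chi_i=\mu_i$ for all $i$.
\item[\rm(c)] If $n\geq2$, $\gamma$ is complete, and $\kappa,\omega,\mu_i$
take values in a compact subset of a bounded interval $(a,b)$, then
$2ag\leq L\leq2bg$.
\end{itemize}
\end{prop}

\begin{proof}
We deform a background metric $g_*=\beta(t)^2h$ on $\R\times N$. In general,
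put $\beta=e^{-t^2}$ and $a_0=-\infty$. In case (c), choose $a<a_0<b_0<b$ such
that $\kappa,\omega,\mu_i$ take values in $(a_0,b_0]$, and put
$\beta=e^{a_0t}$. In both cases, the exponent $a_0$ of $\beta$ does not exceed
any of these functions. If $\Sigma\neq\emptyset$, then $a_0<0$ by (C2), and so
$\beta\to0$.

There are two kinds of deformations. \emph{Walls} separate a small ball from
its surroundings, and they control $S$, $\Omega$ and $K$. \emph{Tests} are the
pairs $(q_k,r_k)$ of Lemma \ref{tests}, and they control the spectrum.

\medskip\noindent{\it Step 1. The walls.}
Choose closed nowhere dense sets $Q_1\subset Q_2\subset\cdots$ whose union
contains $\{\kappa\neq\omega\}$. Write $N\setminus\Sigma$ as a union of closed
sets $E_1,E_2,\dots$. A wall consists of a small ball $D_k'$, a point $p_k$, a
rate $r_k\in\R$ and a height $\delta_k\in(0,1]$. We form one sequence of walls
of three types.
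\begin{itemize}
\item[I.] For every rational $r$ and every $p$ in a countable dense subset of
$\{\omega\geq r\}$, infinitely many walls have $p_k=p$, $r_k=r$ and
$\delta_k=1/k$.
\item[II.] For every $m$ and every $p$ in a countable dense subset of $E_m$,
infinitely many walls have $p_k=p$, $r_k=0$ and $\delta_k=1/m$.
\item[III.] Every ball which Lemma \ref{balls} provides for $\kappa$, with its
number $r$, gives one wall. Here $p_k$ is a maximum point of $\omega$ on
$D_k$, $r_k=\min\{r,\omega(p_k)\}$ and $\delta_k=1/k$. The wall is omitted if
$r_k=-\infty$.
\end{itemize}
For types I and II, $D'_k$ is any small ball in $B(p_k,1/k)\setminus Q_k$.
Since $\omega\geq0$ on $E_m$ by (C2), the walls satisfy
\begin{equation}\label{W1}
r_k\leq\omega(p_k),\qquad \max_{x\in D_k'}d(x,p_k)\to0 .
\end{equation}
Moreover, for every $x$,
\begin{equation}\label{W2}
\limsup\{r_k:x\in D_k\}=\limsup\{r_k:x\in D_k'\}=\kappa(x).
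\end{equation}
Indeed, this holds for the walls of type III alone, because
$\omega(p_k)\geq\kappa(x)$ whenever $x\in D_k$. If $x$ lies in infinitely many
balls $D_k'$ of types I and II, then $x\notin\bigcup Q_k$. Along these walls
$p_k\to x$, and (\ref{W1}) gives $\limsup r_k\leq\omega(x)=\kappa(x)$.

In case (c), discard the walls with $r_k<a_0$ and replace every $r_k>b_0$ by
$b_0$. The latter operation affects only type III. Properties (\ref{W1}) and
(\ref{W2}) are preserved. The rates of the tests are also taken in
$[a_0,b_0]$.

With a wall we associate the form $q_k=\delta_k^2(d\phi_k)^2$, whose rank is
at most one. From now on, walls and tests are numbered in a single sequence,
with $\delta_k=1$ for tests. The heights of the walls of types I and III still
tend to $0$. Choose $A_k\geq1$ with $q_k\leq A_kh$.

\medskip\noindent{\it Step 2. The metric.}
The $k$-th deformation is compactly supported in $J_k\times N$, and $g=g_*$ at
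all other times. The bounded open intervals $J_k$ are chosen successively,
each to the right of the preceding one, so that
\begin{equation}\label{late}
\inf J_k\geq k+k\ln(A_k/\delta_k).
\end{equation}
Thus the constants $A_k$ and $\delta_k$ do not affect exponential rates.

By a \emph{pulse} of a form $q$, where $0\leq q\leq q_k$, we mean a metric
\[
g(t)=\beta(t)^2h+w(t)q,\qquad0\leq w(t)\leq e^{2r_kt},
\]
where $w$ is smooth, has compact support, and attains the upper bound at some
instant. In case (c), we take
\[
w=A_k^{-1}e^{2a_0t}(e^{2\theta u}-1),\qquad
u(t)=\tfrac12\ln\big(1+A_ke^{2(r_k-a_0)t}\big).
\]
Here $\theta(t)\in[0,1]$ is smooth, has compact support, equals $1$ somewhere,
and satisfies $|\theta'|u\leq\min\{a_0-a,\,b-b_0\}$. We have $u>0$ and
$0\leq u'\leq b_0-a_0$, so $\int^\infty dt/u$ diverges. Hence such a $\theta$
exists with support to the right of any given instant. Then
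$a\leq a_0+(\theta u)'\leq b$, and
\[
g=e^{2a_0t}(h-q/A_k)+e^{2a_0t+2\theta u}q/A_k .
\]
Both terms are positive semidefinite, so $2ag\leq\partial_tg\leq2bg$.

For a wall, apply a pulse of $q_k$ on $J_k$, and let $t_k$ be an instant with
$w(t_k)=e^{2r_kt_k}$.

For a test in the general case, put $g=\psi_t^*g_*$. Here $\psi_t$ is given by
Lemma \ref{osc} with $g'=g_*$, $g''=g_*+e^{2r_kt}q_k$, $C=\supp q_k$, $J=J_k$
and $\eta=1$.

For a test in case (c), take a smooth $\Z^n$-periodic function
$P:\R^n\to[0,1]$ which equals $1$ on $[1/4,3/4]^n$ and vanishes whenever some
coordinate is an integer. Let $y$ be the coordinates of a small cube
containing $\supp q_k$. On $2^n$ disjoint subintervals of $J_k$, apply pulses
of the forms
\begin{equation}\label{grid}
P(y/\ve_k-z)\,q_k,\qquad z\in\{0,1/2\}^n .
\end{equation}
At each point, one of these forms equals $q_k$. The functions $w$ and the
interval $J_k$ do not depend on $\ve_k>0$, which is chosen in Step 3.

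In both cases the tests satisfy (T1) and (T2). In case (c) only pulses have
been used, so the bounds on $L$ hold.

\medskip\noindent{\it Step 3. The distances.}
Let $x,y$ lie in one component of $N$, and let $\sigma$ be a minimal
$h$-geodesic between them. We claim that
\begin{equation}\label{up0}
\rho_t(x,y)\leq\beta(t)\,(d(x,y)+3),
\end{equation}
unless $t$ belongs to the interval $J_k$ of a wall whose ball $D_k'$ meets
$\sigma$. For such a wall, we claim that
\begin{equation}\label{up1}
\rho_t(x,y)\leq\beta(t)\,(d(x,y)+3)+2\delta_ke^{r_kt},
\end{equation}
and that (\ref{up0}) still holds if $n\geq2$ and $x,y\notin D_k'$.

If $g=g_*$ along $\sigma$, there is nothing to prove. During a test in the
general case, use the preimage under $\psi_t$ of a minimal $h$-geodesic from
$\psi_t(x)$ to $\psi_t(y)$.

Consider a test in case (c), and suppose that $\sigma$ meets $\supp q_k$.
Since $n\geq2$, the form (\ref{grid}) vanishes on all lines parallel to the
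axes through the points of the lattice $\ve_k(z+\Z^n)$. Join the first and the
last points of $\sigma$ in $\supp q_k$ to nearest lattice points by segments.
On $J_k$, the metric $g$ is bounded independently of $\ve_k$. Thus for small
$\ve_k$, independent of $x$ and $y$, these two segments lie in the cube and
each has $g(t)$-length at most $\beta(t)$. The two lattice points are joined
by $n$ segments parallel to the axes, of total $g(t)$-length at most
$\beta(t)$. Replacing the corresponding part of $\sigma$ by this path gives
(\ref{up0}).

During a wall, the $g(t)$-length of a path is at most $\beta(t)$ times its
$h$-length plus $\delta_ke^{r_kt}$ times the variation of $\phi_k$ along it.
Replace the part of $\sigma$ between its first and last points in $D_k'$ by
two radial segments. The variation is then at most $2$, which gives
(\ref{up1}). If $n\geq2$ and $x,y\notin D_k'$, replace this part by a path on
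$\partial D_k'$ instead. The variation is then zero, and the claims are
proved.

In the other direction, $\phi_k$ falls from $1$ to $0$ along any path from
$D_k$ to $\partial D_k'$. Hence
\begin{equation}\label{low}
\rho_{t_k}(x,y)\geq\delta_ke^{r_kt_k}\qquad
\text{for }x\in D_k,\ y\notin\Int D_k'.
\end{equation}

\medskip\noindent{\it Step 4. The passage to $Y$.}
If $\gamma$ is complete, $g$ is already a fibre metric on $Y$. Each $g(t)$ is
complete, since it agrees with $\beta(t)^2h$ outside a compact set.

Otherwise, exhaust $N$ by compact sets $C_m\subset\Int C_{m+1}$, and choose
$\tau_m\uparrow\infty$ with $C_m\subset N_{\tau_m}$. The sets
$[\tau_m,\tau_{m+1}]\times C_m$ are compact subsets of $Y^+$. Take a smooth
function $\zeta:Y\to[0,1]$ which equals $1$ on them, and whose support lies in
$Y^+$ and is compact over each compact time interval. The bundle $Y$ is
trivial, so it has a fibre metric $g_c$ which is complete on every fibre.
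Replace $g$ by $\zeta g+(1-\zeta)g_c$. The new metric is complete on every
fibre, and it agrees with the old one over each compact subset of $N$ for all
large $t$.

When $x,y$ range over a compact subset of one component, all paths used in
Step 3 stay in a fixed compact set. Estimate (\ref{low}) uses only the metric
on $D_k'$. Therefore (\ref{up0})--(\ref{low}) remain valid at all large times
for points and balls in a given compact set. Nothing more is used below.

\medskip\noindent{\it Step 5. The spectrum.}
By Lemma \ref{tests}, the upper limits over the test intervals give
$\la_i=\chi_i=\mu_i$. The times outside all $J_k$ contribute $a_0\leq\mu_n$.
During a wall, $\alpha_i=\beta$ for $i\geq2$, because $q_k$ has rank at most
one. Furthermore, $\alpha_1=\beta$ outside $D_k'$, and
$\alpha_1^2\leq\beta^2+A_ke^{2r_kt}$ on $D_k'$. By (\ref{W2}) and
(\ref{late}), the walls contribute at most $\kappa(x)\leq\mu_1(x)$ to the
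exponent of $\alpha_1$, and so to that of any vector at $x$. Hence
$\la_i=\mu_i$, and (b) holds.

\medskip\noindent{\it Step 6. The local growth rate.}
Let $c>\omega(x)$. Choose $R$ such that $\omega<c$ on $B(x,4R)$, and put
$U=B(x,R)$. Minimal geodesics between points of $U$ lie in $B(x,2R)$. By
(\ref{W1}), all but finitely many walls meeting this ball have
$p_k\in B(x,4R)$, and hence $r_k<c$. Estimates (\ref{up0}) and (\ref{up1})
give $\Omega(x)\leq c$.

Now let $r$ be rational, with $a_0<r<\omega(x)$. Every neighbourhood $U$ of
$x$ contains infinitely many balls $D_k'$ of type I with $r_k=r$. By
(\ref{low}) and (\ref{late}), $\Omega(x)\geq r$. Thus $\Omega=\omega$.

\medskip\noindent{\it Step 7. The stable set.}
If $a_0>0$, then $\Omega=\omega>0$, and both $S$ and $\Sigma$ are empty by
(C2). Otherwise no wall of type II was discarded. Every neighbourhood $U$ of a
point $x\in E_m$ then contains infinitely many balls $D'_k$ with $r_k=0$ and
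$\delta_k=1/m$. By (\ref{low}), $\limsup_t\diam_tU\geq1/m$, so $x\notin S$.

Let $x\in\Sigma$, and fix $m$. By (C2), there is a ball $B(x,4R)$ on which
$\omega\leq0$ and which misses $E_1\cup\dots\cup E_m$. All but finitely many
walls meeting $B(x,2R)$ have $r_k\leq0$ and $\delta_k\leq1/m$. Since
$\beta\to0$, we obtain $\limsup_t\diam_tB(x,R)\leq2/m$. Thus $x\in S$.

\medskip\noindent{\it Step 8. The exponent $K$.}
Let $n\geq2$ and $x\neq y$. Estimate (\ref{up1}) is needed only for walls with
$x\in D_k'$ or $y\in D_k'$. So (\ref{W2}) gives
$K(x,y)\leq\max\{\kappa(x),\kappa(y)\}$. Only finitely many balls $D_k'$
contain both points. Hence (\ref{low}), (\ref{W2}) and (\ref{late}) give the
opposite inequality.
\end{proof}

The bounds in (c) are optimal up to the endpoints, because the inequalities
$2ag\leq L\leq2bg$ force $\Omega$ and all $\la_i$ to lie in $[a,b]$. The
assumption $n\geq2$ in (c) is needed. Indeed, let $N=\R$ with its usual metric
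$h$, and let $\Omega\equiv-1$. For a short interval $U$, the integrals
$\int_U\alpha_1(m,x)\,dx=\diam_mU$ are summable over the positive integers
$m$. So $\alpha_1(m,x)\to0$ almost everywhere. If $L$ is bounded relative to
$g$, then $\la_1\leq0$ almost everywhere, although (C1)--(C3) allow
$\la_1\equiv1$.

The first corollary shows that Millionshchikov's typical stability is the only
relation between stability and the spectrum.

\begin{cor}\label{perron}
A set $\Sigma\subset N$ and functions $\mu_1\geq\dots\geq\mu_n$ are the stable
set and the Lyapunov spectrum for some fibre metric if and only if $\Sigma$ is
a $G_\delta$ set, the $\mu_i$ are upper-limit functions, and
$\{\mu_1<0\}\setminus\Int\Sigma$ is meagre.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{nec}, since the open set
$\{\Omega<0\}$ lies in $\Int S$. For sufficiency, apply Proposition \ref{main}
with $\omega=-\infty$ on $\Int\Sigma$ and $\omega=0$ elsewhere.
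\end{proof}

The second one describes the exponent $\Lambda$, which is made constant in
\cite{sard}.

\begin{cor}\label{local}
Let $n\geq2$. A set $\Sigma\subset N$ and a function $\ell$ are the stable set
and the exponent $\Lambda$ for some fibre metric if and only if $\Sigma$ is a
$G_\delta$ set, $\ell$ is upper semicontinuous,
$\Sigma\subset\Int\{\ell\leq0\}$, and $\{\ell<0\}\setminus\Sigma$ is nowhere
dense.
\end{cor}

\begin{proof}
The triangle inequality gives $K(y,z)\leq\max\{K(x,y),K(x,z)\}$. Hence
$\Lambda(x)=\inf_{U\ni x}\sup_{y,z\in U}K(y,z)$. So $\Lambda$ is upper
semicontinuous and $\Lambda\leq\Omega$. In particular,
$S\subset\Int\{\Lambda\leq0\}$.

Let $\Lambda(x)<c<0$. Every sufficiently small neighbourhood $U$ of $x$ is the
union, over large $m$, of the relatively closed sets
$\{y\in U:\rho_t(x,y)\leq e^{ct}\text{ for all }t\geq m\}$. By the Baire
theorem, one of them has non-empty interior, and this interior lies in $S$.
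Thus $\Int S$ is dense in the open set $\{\Lambda<0\}$, which proves
necessity.

Conversely, put $\omega=\ell$ on $\Int\Sigma$ and $\omega=\max(\ell,0)$
elsewhere. This function is upper semicontinuous and satisfies (C2). It
differs from $\ell$ only on $\{\ell<0\}\setminus\Int\Sigma$, which lies in the
closure of $\{\ell<0\}\setminus\Sigma$ and is therefore nowhere dense. Apply
Proposition \ref{main} with $\mu_i=\omega$ and $\kappa=\ell$. Property (a) and
the upper semicontinuity of $\ell$ give $\Lambda=\ell$.
\end{proof}

\section{The Lyapunov spectrum with respect to isometric metrics}

Both the construction in \cite{sard} and Proposition \ref{main} obtain
negative exponents by shrinking the whole manifold. We now show that the
spectrum can be prescribed, with all solutions stable, without any change in
the geometry of the fibres. In this section $\gamma$ is complete, so $N=M$.

\begin{lem}\label{cantor}
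There is a smooth family $\Psi_t$, $t\in\R$, of diffeomorphisms of $M$ such
that $\Psi_t={\rm id}$ for $t\leq0$, $d(\Psi_t(x),x)\leq1$, the family is
equicontinuous on compact sets, and
\[
\lim_{t\to\infty}\frac1t\ln\|D\Psi_t(x)\|=-\infty\qquad
\text{for every }x\in M.
\]
\end{lem}

\begin{proof}
We begin on the line. For $m\geq0$, let $p_m\geq0$ be a smooth $1$-periodic
function whose support in $[0,1]$ lies in the $2^m$ open intervals removed at
step $m+1$ of the construction of the middle-thirds Cantor set. Let its
integral over each of these intervals be $2^{-m}$. Extend this sequence to a
smooth family $p_\tau$, $\tau\geq0$, in which $p_\tau$ is a convex combination
of $p_m$ and $p_{m+1}$ for $m\leq\tau\leq m+1$. Put
\[
\xi_\tau(y)=e^{-\tau}y+(1-e^{-\tau})\int_0^yp_\tau(s)\,ds .
\]
These are diffeomorphisms of $\R$ which fix the integers, and
$\xi_0={\rm id}$. On $[0,1]$ they converge uniformly to the Cantor function.
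The supports of the $p_m$ are pairwise disjoint. Hence, for every $y$, we have
$\xi_\tau'(y)=e^{-\tau}$ for all large $\tau$.

Let $\Xi_\tau$ act on $\R^n$ by $\xi_\tau$ in each coordinate. The isotopy
$s\mapsto\Xi_{s\tau}$, $0\leq s\leq1$, is generated by an $s$-dependent vector
field tangent to the hyperplanes $y^l\in\Z$. Multiply this field by
$\zeta(y/(1+\tau))$, where $\zeta$ is smooth, compactly supported and equal to
$1$ near $0$. Let $G_\tau$ be the resulting map at $s=1$. It depends smoothly
on $\tau$, has compact support locally uniformly in $\tau$, and preserves
every closed unit cube of the lattice. On any bounded set, $G_\tau=\Xi_\tau$
for large $\tau$.

The map $c(y)=\ve y/\sqrt{1+\ve^2|y|^2}$ is an $\ve$-Lipschitz diffeomorphism
of $\R^n$ onto the open unit ball $B$, and $\|Dc\|\to0$ at infinity. Extend
$F_\tau=c\circ G_\tau\circ c^{-1}$ by the identity outside $B$. The
displacement of a point under $F_\tau$ is at most $\ve\sqrt n$. It tends to
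$0$, uniformly in $\tau$, as the point approaches $\partial B$. On compact
subsets of $B$, the maps $F_\tau$ converge uniformly as $\tau\to\infty$. Hence
they converge uniformly on $\R^n$, and the family is uniformly equicontinuous.
If $x\in B$, then $\|DF_\tau(x)\|\leq C(x)e^{-\tau}$ for large $\tau$. If
$x\notin B$, each $F_\tau$ is the identity near $x$.

Take a locally finite cover of $M$ by balls $B_1,B_2,\dots$, each being the
unit ball of a chart which contains its closure. Transplant $F_\tau$ to a
family $F^j_\tau$ supported in $B_j$, choosing $\ve$ so that its displacement
is at most $2^{-j}$. Define
\[
\Psi^0_t={\rm id},\qquad\Psi_t^j=\Psi_t^{j-1}\circ F^j_{\tau_j(t)},
\]
where $\tau_j\geq0$ is smooth, vanishes for $t\leq0$, and satisfies
\[
\tau_j(t)\geq t^2+\ln\max_M\|D\Psi_t^{j-1}\|\qquad\text{for }t\geq1 .
\]
Each $\Psi^j_t$ is a diffeomorphism with displacement at most $1$, and each
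family $\Psi^j$ is uniformly equicontinuous.

On any compact set, $\Psi^j_t$ is independent of $j$ for large $j$, uniformly
in $t$. The limit $\Psi_t$ is therefore a smooth family of injective local
diffeomorphisms, equicontinuous on compact sets. It is surjective, because all
the points $(\Psi_t^j)^{-1}(x)$ lie in the compact $h$-ball of radius $1$
about $x$. Finally, let $j$ be the last index with $x\in B_j$. Then
$\Psi_t=\Psi^j_t$ near $x$, so $\|D\Psi_t(x)\|\leq C'(x)e^{-t^2}$ for large
$t$.
\end{proof}

\begin{prop}\label{iso}
Let $\gamma$ be complete, let $g^0$ be any Riemannian metric on $M$, and let
$\mu_1\geq\dots\geq\mu_n$ be upper-limit functions on $M$. There is a fibre
metric $g$ such that every $(Y_t,g(t))$ is isometric to $(M,g^0)$, every
solution is Lyapunov stable, and $\la_i=\chi_i=\mu_i$ for all $i$.
\end{prop}

\begin{proof}
Put $g_*(t)=\Psi_t^*g^0$. The points $\Psi_t(x)$ stay in a compact set, on
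which $g^0$ and $h$ are equivalent. So the largest exponent of $g_*$ is
$-\infty$ everywhere. Take $(q_k,r_k)$ from Lemma \ref{tests}. On
$J_k=(k,k+1)$, apply Lemma \ref{osc} with $g'=g_*$, $g''=g_*+e^{2r_kt}q_k$,
$C=\supp q_k$ and $\eta=1/k$. This gives a smooth family $\psi_t$, $t\in\R$.
Put
\[
\Phi_t=\Psi_t\circ\psi_t,\qquad g(t)=\psi_t^*g_*(t)=\Phi_t^*g^0 .
\]
Conditions (T1) and (T2) hold, and $g=g_*$ outside the intervals $J_k$. Hence
$\la_i=\chi_i=\mu_i$.

The distance $\rho_t(x,y)$ is the $g^0$-distance between $\Phi_t(x)$ and
$\Phi_t(y)$. Since $\psi_t\to{\rm id}$ uniformly and $\Psi_t$ is
equicontinuous on compact sets, (\ref{S}) gives $S=M$.
\end{proof}

The family $\Phi_t$ is the flow of a smooth time-dependent vector field, and
$\Phi_0={\rm id}$. Together with Proposition \ref{nec}, this gives a statement
in which the metric is fixed and the equation varies.

\begin{cor}
Let $(M,g^0)$ be a connected Riemannian manifold, and let
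$\mu_1\geq\dots\geq\mu_n$ be functions on $M$. They form the Lyapunov
spectrum, as a function of the initial point, of some complete smooth equation
$\dot y=X(t,y)$ on $(M,g^0)$ if and only if they are upper-limit functions.
The equation can always be chosen so that all its solutions are Lyapunov
stable.
\end{cor}

No bound on the derivatives of $X$ is asserted here.

We have not described all possible two-point exponents $K$, and the evident
necessary conditions do not suffice for them. Identify a Cantor set
$Z\subset M$ with the space of sequences of points of $\{0,1\}^{\mathbb N}$.
Let $E$ be the relation of eventual equality of such sequences. Put
$k(x,x)=-\infty$, put $k(x,y)=-1$ for distinct $E$-equivalent points of $Z$,
and put $k=1$ for all other pairs in $M$. This is a symmetric upper-limit
function satisfying $k(y,z)\leq\max\{k(x,y),k(x,z)\}$.

Suppose that $k=K$ for some fibre metric. The metrics
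$d_m=\sup_{m\leq t\leq m+1}\rho_t$ are continuous on $Z\times Z$, and $xEy$
holds exactly when $d_m(x,y)\to0$. Thus the continuous map
$x\mapsto(d_m(x,\cdot))_m\in C(Z)^{\mathbb N}$ reduces $E$ to the orbit
relation of the Polish group $c_0(C(Z))$, acting by translations. This
contradicts the theorem of Kechris and Louveau \cite{kl} that $E$ is not Borel
reducible to the orbit relation of a Borel action of a Polish group.

\begin{thebibliography}{99}

\bibitem{byk} V.~V.~Bykov, Complete description of the Lyapunov spectra of
continuous families of linear differential systems with unbounded
coefficients, {\it Izv. Math.} {\bf 84} (2020) 1037--1055.

\bibitem{hau} F.~Hausdorff, {\it Set Theory} (Chelsea, New York, 1957).

\bibitem{ii} N.~A.~Izobov and A.~V.~Il'in, Baer's classification of
characteristic exponents in the full Perron's effect of their value change,
in: {\it International Workshop QUALITDE--2018} (Tbilisi, 2018), p.~59.

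\bibitem{kar14} M.~V.~Karpuk, Lyapunov exponents of families of morphisms of
metrized vector bundles as functions on the base of the bundle,
{\it Differ. Equ.} {\bf 50} (2014) 1322--1328.

\bibitem{kar16} M.~V.~Karpuk, Lyapunov exponents of families of morphisms of
generalized Millionshchikov bundles as functions on the base of the bundle,
{\it Tr. Inst. Mat.} {\bf 24}, no.~2 (2016) 55--71.

\bibitem{kl} A.~S.~Kechris and A.~Louveau, The classification of hypersmooth
Borel equivalence relations, {\it J. Amer. Math. Soc.} {\bf 10} (1997)
215--242.

\bibitem{kal} N.~V.~Kuznetsov, T.~A.~Alexeeva and G.~A.~Leonov, Invariance of
Lyapunov exponents and Lyapunov dimension for regular and irregular
linearizations, arXiv:1410.2016.

\bibitem{lk} G.~A.~Leonov and N.~V.~Kuznetsov, Time-varying linearization and
the Perron effects, {\it Internat. J. Bifur. Chaos} {\bf 17} (2007)
1079--1107.

\bibitem{mil84} V.~M.~Millionshchikov, Typicalness of stable stability with
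respect to first approximation, {\it Math. Notes} {\bf 36} (1984) 755--763.
For non-autonomous equations, see also his note at
{\tt math.msu.ru/diffur/vmm/217.pdf} (in Russian).

\bibitem{mil88} V.~M.~Millionshchikov, Lyapunov exponents as functions of a
parameter, {\it Mat. Sb.} {\bf 137} (1988) 364--380.

\bibitem{nash} J.~Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.}
{\bf 60} (1954) 383--396.

\bibitem{per} O.~Perron, Die Stabilit\"atsfrage bei Differentialgleichungen,
{\it Math. Z.} {\bf 32} (1930) 703--728.

\bibitem{sard} G.~Sardanashvily, The Lyapunov stability of first order dynamic
equations with respect to time-dependent Riemannian metrics,
arXiv:nlin/0201060.

\end{thebibliography}

\end{document}
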